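# When Is Gaussian Berger–Tung Coding Optimal for the Vector Gaussian CEO Problem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every collection of agents and every positive weighting of their rates, we classify the worst-case loss of the Gaussian Berger–Tung scheme in the vector Gaussian CEO problem, under covariance or weighted trace constraints. The loss is zero if the noise covariances are proportional and the weights are equal. It is positive but bounded if the covariances are proportional and the weights are unequal. It is infinite in every other case. In particular, the scheme misses the rate region even for statistically identical agents, where one agent's rate can be cut by an arbitrarily large amount. The better code moves a nearly common signal from one description to another by scalar quantization and Körner–Marton coding. For a family of two-agent problems we prove that this code is asymptotically optimal, which determines their high-resolution rate region.

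## I. Introduction

The CEO problem was posed by Berger, Zhang and Viswanathan [1]. Its scalar Gaussian version was solved by Oohama [2], [3] and by Prabhakaran, Tse and Ramchandran [4]: the Berger–Tung scheme with Gaussian test channels achieves the whole rate region. Much of the later work asks whether this remains true for vector sources. Tavildar and Viswanath [5] bounded the sum rate. Wang and Chen [6], [7] and Ekrem and Ulukus [8] obtained outer bounds on the region and proved optimality at high resolution and for parallel models, respectively. Optimality is also known for the one-helper problem [9] and under logarithmic loss [10]. Two general claims have been made. The preprint [11] asserts sum-rate optimality under every covariance constraint, and Xu and Wang [12] assert optimality for the whole region under the trace constraint.

On the other hand, Krithivasan and Pradhan [13] showed that lattice codes can beat the Gaussian scheme when two encoders see different scalar sources and the decoder wants their difference. That model is a limit of CEO problems with very dissimilar agents. It does not say which agents allow such a gain, and it does not cover the classical case of identical agents.

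We answer this question for all agents. Gaussian Berger–Tung coding always achieves the sum rate if and only if the noise covariances are proportional. The same condition is necessary and sufficient for a uniformly bounded gap to the rate region. For no collection of two or more agents in dimension two or more does the scheme always achieve the region itself. Thus the claim of [11] holds exactly for proportional agents, and the main theorem of [12] fails already for two identical agents.

The gain for identical agents arises as follows. At high resolution, a Gaussian test channel must describe one particular projection of each observation. If all agents see some component almost perfectly, one agent can subtract a quantized copy of it and another can add its own copy. The copies rarely differ, and the code of Körner and Marton [14] conveys their difference at a small rate that does not depend on the resolution. This shifts rate from an expensive agent to a cheap one. The use of short quantizers on nearly common components comes from work on discrete sources by Wagner, Kelly and Altuğ [15] and by Shirani and Pradhan [16]. Our matching converse uses the enhancement idea of Weingarten, Steinberg and Shamai [17] and Liu and Viswanath [18].

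Section II states the problem and the results, and Section III collects known tools. Section IV bounds the Gaussian scheme from below at high resolution. Section V presents the new code, Section VI proves the converses, and Section VII concludes.

## II. Problem Statement and the Main Results

Let $X(t)$, $t=1,2,\dots$, be i.i.d. $\mathcal N(0,K)$ vectors in $\mathbb R^m$ with $K\succ0$. Agent $i$ observes
$$Y_i(t)=X(t)+N_i(t),\qquad i=1,\dots,L,$$
where the noises are independent, i.i.d. in time, and $\mathcal N(0,\Sigma_i)$ with $\Sigma_i\succ0$. Put $P_i=\Sigma_i^{-1}$ and $C_\infty=(K^{-1}+\sum_iP_i)^{-1}$. The agents are *proportional* if all $\Sigma_i$ are scalar multiples of one matrix. Logarithms are natural.

In a code of length $n$, agent $i$ sends a function $M_i$ of $Y_i^n$ with at most $e^{nR_i}$ values. The *error matrix* of the code is
$$E=\frac1n\sum_{t=1}^n\mathbb E\,\mathrm{cov}(X(t)\mid M_1,\dots,M_L),\qquad C_\infty\preceq E\preceq K .$$
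A *covariance constraint* requires $E\preceq D$. A *weighted trace constraint* requires $\mathrm{tr}(AE)\le d$ with $A\succ0$. The substitution $X\mapsto A^{1/2}X$ turns the latter into the trace constraint of [12], and it preserves both equality and proportionality of the noise covariances. A rate tuple is achievable under a constraint $\mathcal D$ if codes meet the rates and the constraint with arbitrarily small slack.

Fix weights $\mu_1\ge\dots\ge\mu_L>0$ and put
$$\mu_{L+1}=0,\qquad \nu_k=\mu_k-\mu_{k+1},\qquad \bar\mu=\sum_i\mu_i,\qquad \theta_i=\mu_i/\bar\mu .$$
Let $R(\mathcal D)$ be the infimum of $\sum_i\mu_iR_i$ over achievable tuples. The subscripts $\le k$, $>k$ and $\ge k$ denote subtuples of random variables and partial sums of parameters.

A Gaussian test channel is $V_i=G_i^{1/2}Y_i+W_i$, with $G_i\succeq0$ and independent standard Gaussian $W_i$. The matrices $B_i=P_i-P_i(P_i+G_i)^{-1}P_i$ range over $0\preceq B_i\prec P_i$. The error matrix is $C=(K^{-1}+\sum_iB_i)^{-1}$, and the weighted rate is
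$$\Phi=\sum_i\mu_iI(Y_i;V_i|V_{>i})=\sum_{k=1}^L\frac{\nu_k}2\log\frac{|K^{-1}+\sum_iB_i|}{|K^{-1}+B_{>k}|}+\sum_i\frac{\mu_i}2\log\frac{|P_i|}{|P_i-B_i|}.\tag{1}$$
Let $R^{BT}(\mathcal D)$ be the infimum of the average of $\Phi$ over time-sharing mixtures of test channels whose average $C$ satisfies $\mathcal D$. The *worst-case loss* is
$$\Delta=\sup_{K,\mathcal D}\,[R^{BT}(\mathcal D)-R(\mathcal D)],$$
taken over instances with $R(\mathcal D)<\infty$. It depends only on the agents and the weights. The following theorem holds whether $\mathcal D$ ranges over covariance constraints or over weighted trace constraints.

**Theorem 1.** *Let $m\ge2$ and $L\ge2$.*

*(a) If the agents are proportional and $\mu_1=\mu_L$, then $\Delta=0$.*

*(b) If the agents are proportional and $\mu_1>\mu_L$, then*
$$0<\Delta\le\frac m2\,(\mu_1\log96+\bar\mu\log2).$$

*(c) If the agents are not proportional, then $\Delta=\infty$.*

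Since $\frac12\log_2192<4$, the Gaussian scheme is within $4m$ bits per agent of the rate region for any number of proportional agents. Part (a) is a short step from an inequality already used in [7], [8]. The main work is in (b) and (c).

Our second result concerns the estimation of one linear function. For $c\ne0$ put
$$b_i=P_ic,\qquad S_i=b_i^TY_i,\qquad T=\sum_iS_i,\qquad a=C_\infty^{-1}c .$$
Then $T=\mathbb E[a^TX|Y]$. Hence $a^TEa$ equals $a^TC_\infty a$ plus the mean square error in estimating $T$. Write $R_c(\delta)$ and $R_c^{BT}(\delta)$ for the weighted rates under the constraint that this last error is at most $\delta$. Define
$$\Lambda(\delta)=\sum_i\frac{\mu_i}2\log\frac1{\theta_i\delta}.$$
For a random vector $V\in\mathbb R^L$ with second moment matrix $\Gamma\succ0$, define
$$F(V)=\sum_i\frac{\mu_i}2\log\mathrm{lmmse}(V_i|V_{>i})=\sum_{k=1}^L\frac{\nu_k}2\log\frac{|\Gamma|}{|\Gamma_{>k}|}.$$
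Here lmmse is the error of the best linear estimate, and $\Gamma_{>k}$ is the second moment matrix of $V_{>k}$, with $|\Gamma_{>L}|=1$.

Consider the family
$$\Sigma_i=\sigma_i^2I,\qquad K=\mathrm{diag}(z,\kappa^2),\qquad c=(1,\alpha/\kappa)^T.\tag{2}$$
Write $p_i=\sigma_i^{-2}$, $p=\sum_ip_i$, $X=(Z,\kappa U)$ and $N_i=(N_i',N_i'')$. The two coordinates are independent scalar CEO problems, and the decoder wants a weighted sum of $Z$ and $U$. For $\tau\in\mathbb R^L$ let
$$S_i^\tau=p_i(Z+N_i'+\tau_iU),\qquad f(\tau)=F(S^\tau),\qquad f^*=\inf\Big\{f(\tau):\sum_ip_i\tau_i=p\alpha\Big\}.$$

**Theorem 2.** *Let $L=2$ in (2), with any $\sigma_1,\sigma_2,z>0$, $\alpha\in\mathbb R$ and $\mu_1\ge\mu_2>0$. For all $\kappa,\delta>0$,*
$$R_c(\delta)\ge\Lambda(\delta)+f^*-\frac{\mu_1}2\log(1+\sigma_1^2\delta).\tag{3}$$
*Moreover, $R_c(\delta)-\Lambda(\delta)\to f^*$ as $\kappa\to\infty$ and $\delta\to0$, at any relative speed.*

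Exchanging the agents covers $\mu_1\le\mu_2$, so Theorem 2 gives every supporting line of the limiting region with positive weights. The Gaussian scheme can be far from this region.

**Corollary 1.** *For every $g>0$ there is an instance with $m=L=2$, $\Sigma_1=\Sigma_2$ and a trace constraint in which some pair $(R_1,R_2)$ is achievable, while $(R_1,R_2+g)$ lies outside the Gaussian Berger–Tung region with time sharing.*

*Remark.* The proof in the arXiv version of [12] breaks down in its Section IV-B. There, $\mathbf V_1^T\mathbf\Psi_1\mathbf V_1\succ0$ is taken to imply that the columns of $\mathbf V_1$ lie in the image of $\mathbf\Psi_1$. The $2\times2$ all-ones matrix and $\mathbf V_1=(0,1)^T$ show that it does not.

## III. Mathematical Preliminaries

**Lemma 1 (Berger–Tung inner bound [19], [20]).** *Let $V_i$ be the outputs of independent channels with inputs $Y_i$, with $I(Y_i;V_i)<\infty$. At the rates $R_i=I(Y_i;V_i|V_{>i})$, the decoder can reproduce any square-integrable function of $Y$ with mean square error arbitrarily close to its MMSE given $V$.*

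This form follows from the finite-alphabet theorem by quantizing the $V_i$ and then the $Y_i$.

**Lemma 2 (Körner–Marton coding [14]).** *Let $J$ and $J'$ be integer-valued functions, with finite second moments, of the observations of two agents. If each of them spends a rate above $H(J-J')$, the decoder can reproduce $J-J'$ with mean square error tending to zero.*

The Appendix proves this version.

**Lemma 3 (Entropy power inequality in Lieb's form [21]).** *Let $A_1,A_2\in\mathbb R^N$ be conditionally independent given $M$, with finite second moments and finite conditional entropies. If $w_1,w_2>0$ and $w_1+w_2=1$, then*
$$h(A_1+A_2|M)\ge\sum_jw_j\Big[h(A_j|M)-\frac N2\log w_j\Big].$$
*Equality holds if $A_j$ is conditionally Gaussian with covariance $w_j\Xi$, $j=1,2$.*

For a given code, define
$$D_i=\frac1n\sum_t\mathbb E\,\mathrm{cov}(Y_i(t)|X^n,M_i),\qquad \hat B_i=P_i-P_iD_iP_i,\qquad r_i=\frac1nH(M_i|X^n).$$

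**Lemma 4 ([7], [8]; see also [22]).** *We have $0\preceq\hat B_i\prec P_i$ and*
$$r_i\ge\frac12\log\frac{|P_i|}{|P_i-\hat B_i|},\qquad 0\preceq E^{-1}-K^{-1}\preceq\sum_i\hat B_i .$$

*Proof.* Since $nr_i=I(Y_i^n;M_i|X^n)$, the maximum entropy bound gives $r_i\ge\frac12\log(|\Sigma_i|/|D_i|)$. This is the first inequality, and it shows that $0\prec D_i\preceq\Sigma_i$.

Let $\xi=\sum_iP_iY_i$. Then $X=C_\infty\xi+X^\circ$, where $X^\circ\sim\mathcal N(0,C_\infty)$ is independent of the observations. Let $u$ and $e=C_\infty u+X^\circ$ be the errors in estimating $\xi$ and $X$ from the messages, at a uniformly chosen time. Linear regression of $u$ on $e$ leaves the error matrix $C_\infty^{-1}-E^{-1}$. This is the error of an estimate of $\xi$ from $X^n$ and the messages. By conditional independence, the best such estimate has error matrix $\sum_iP_iD_iP_i$. Therefore $\sum_iP_iD_iP_i\preceq C_\infty^{-1}-E^{-1}$, as required. ∎

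We also use two elementary facts. For $A_1,A_2\succ0$,
$$x^T(A_1+A_2)^{-1}x=\min_y\,[y^TA_1^{-1}y+(x-y)^TA_2^{-1}(x-y)].\tag{4}$$
If $J$ is integer-valued and $\mathbb E|J|\le\eta$, then comparing its positive and negative parts with a geometric law gives
$$H(J)\le\varphi(\eta):=2[(1+\eta)\log(1+\eta)-\eta\log\eta].\tag{5}$$
Note that $\varphi(\eta)\to0$ as $\eta\to0$.

## IV. Properties of $R^{BT}$

At high resolution, every Gaussian test channel consists of accurate descriptions of the $S_i$ and some additional descriptions. The next lemma bounds what the additional ones can gain. For $k<L$ define $\gamma_k\ge0$ by
$$1+\gamma_k=\frac{|\mathrm{cov}(S_{\le k}|S_{>k})|}{|\mathrm{cov}(S_{\le k}|Y_{>k})|}.$$
These matrices are nonsingular because each $S_i$ contains its own noise $b_i^TN_i\neq0$. Put
$$\Omega=F(S)+\min_{0<s\le1}\Big\{\frac{\mu_L}2\log\frac1s-\sum_{k<L}\frac{\nu_k}2\log\big(1+\gamma_k(1-s)\big)\Big\}.\tag{6}$$

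**Lemma 5.** *For any fixed instance and any $c\ne0$,*
$$\liminf_{\delta\to0}\,[R_c^{BT}(\delta)-\Lambda(\delta)]\ge\Omega .$$

*Proof.* Fix a test channel and let $\delta_G=\mathrm{var}(T|V)$.

*Step 1: splitting the test channel.* Choose $\omega>0$ with $\mathrm{cov}(Y)^{-1}\preceq\omega I$. The conditional precision matrix of $Y$ is $\mathrm{cov}(Y)^{-1}+\mathrm{diag}(G_i)$, so
$$\delta_G\ge\sum_iq_i,\qquad q_i:=b_i^T(\omega I+G_i)^{-1}b_i>0 .$$
Let $x_i=(\omega I+G_i)^{-1}b_i$ and $\tilde b_i=G_ix_i=b_i-\omega x_i$. Since $q_i=\omega\|x_i\|^2+x_i^TG_ix_i$, the Cauchy–Schwarz inequality gives
$$\|\tilde b_i-b_i\|^2\le\omega q_i,\qquad G_i\succeq\tilde b_i\tilde b_i^T/q_i .$$
Thus $V_i$ is equivalent to a pair $(\tilde V_i,V_i')$ with independent noises. Here $\tilde V_i$ is $\tilde b_i^TY_i$ plus Gaussian noise of variance $q_i$, and $V_i'$ is the test channel with matrix $G_i'=G_i-\tilde b_i\tilde b_i^T/q_i$.

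Summation by parts gives $\Phi=\mu_1I(Y;V)-\sum_{k<L}\nu_kI(Y;V_{>k})$. By the chain rule,
$$\Phi=F(\tilde V)+\sum_i\frac{\mu_i}2\log\frac1{q_i}+\mu_1I(Y;V'|\tilde V)-\sum_{k<L}\nu_kI(Y;V'_{>k}|\tilde V_{>k}).\tag{7}$$

*Step 2: the additional descriptions.* Write $I(Y;V'|\tilde V)=\frac12\log(1/s)$ and fix $k<L$. Let $\Xi=\mathrm{cov}(Y_{>k}|\tilde V)$, and write
$$\mathrm{cov}(Y_{>k}|\tilde V_{>k})=\Xi^{1/2}(I+\Pi)\Xi^{1/2},\qquad \Pi\succeq0 .$$
By the symmetry of $I(Y_{>k};\tilde V_{\le k}|\tilde V_{>k})$,
$$1+\tilde\gamma_k:=|I+\Pi|=\frac{|\mathrm{cov}(\tilde V_{\le k}|\tilde V_{>k})|}{|\mathrm{cov}(\tilde V_{\le k}|Y_{>k})|}.$$
Let $\Psi=\Xi^{1/2}\mathrm{diag}(G_i')_{i>k}\,\Xi^{1/2}$. Then $\log|I+\Psi|=2I(Y;V'_{>k}|\tilde V)\le\log(1/s)$, and hence $(I+\Psi)^{-1}\Psi\preceq(1-s)I$. Therefore
$$\begin{aligned}2I(Y;V'_{>k}|\tilde V_{>k})&=\log|I+\Psi|+\log|I+(I+\Psi)^{-1}\Psi\Pi|\\&\le\log\frac1s+\log|I+(1-s)\Pi|\\&\le\log\frac1s+\log\big(1+\tilde\gamma_k(1-s)\big).\end{aligned}$$
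The last step holds because $x\mapsto|I+x\Pi|$ is convex on $[0,1]$.

As $\delta_G\to0$, Step 1 shows that the covariance of $(\tilde V,Y)$ tends to that of $(S,Y)$, uniformly over test channels. So $F(\tilde V)\to F(S)$ and $\tilde\gamma_k\to\gamma_k$. Since $\sum_{k<L}\nu_k=\mu_1-\mu_L$, it follows from (7) that for each $\epsilon>0$ there is $\delta_0>0$ with
$$\Phi\ge\Omega-\epsilon+\sum_i\frac{\mu_i}2\log\frac1{q_i}\qquad\text{whenever }\delta_G\le\delta_0 .$$

*Step 3: time sharing.* Let $\lambda=\bar\mu/(2\delta)$. The function $\frac{\mu_i}2\log(1/q)+\lambda q$ is minimized at $q=\theta_i\delta$. Hence, when $\delta_G\le\delta_0$,
$$\Phi+\lambda\delta_G\ge\Omega-\epsilon+\Lambda(\delta)+\bar\mu/2 .$$
For small $\delta$ this also holds when $\delta_G>\delta_0$, because $\Phi\ge0$ and $\lambda\delta_0$ grows faster than $\Lambda(\delta)$. Averaging over a mixture with mean $\delta_G\le\delta$ completes the proof. ∎

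We record two consequences of (6). Since $\log(1+\gamma(1-s))\le\gamma\log(1/s)$,
$$\Omega=F(S)\qquad\text{if}\quad\sum_{k<L}\nu_k\gamma_k\le\mu_L .\tag{8}$$
Using $\log(1/s)\ge0$ and $1-s\le1$, we always have
$$\Omega\ge\frac{\mu_L}2\log|\mathrm{cov}(S)|+\sum_{k<L}\frac{\nu_k}2\log|\mathrm{cov}(S_{\le k}|Y_{>k})|.\tag{9}$$

A gap for one linear function transfers to the constraints in Theorem 1.

**Lemma 6.** *If $\limsup_{\delta\to0}[R_c(\delta)-\Lambda(\delta)]<\Omega-g$, then $R^{BT}(\mathcal D)>R(\mathcal D)+g$ for some covariance constraint and for some weighted trace constraint.*

*Proof.* Put $d_0=a^TC_\infty a$. Take a code with weighted rate at most $R_c(\delta)+\delta$ and $a^TEa\le d_0+\delta+\delta^2$. Use either the covariance constraint $D=E$, or the weighted trace constraint
$$A=aa^T+(\delta^2/\mathrm{tr}K)I,\qquad d=\mathrm{tr}(AE).$$
The code satisfies both. Each of them forces $a^TCa\le d_0+\delta+2\delta^2$, so $R^{BT}(\mathcal D)\ge R_c^{BT}(\delta+2\delta^2)$. Now let $\delta\to0$ and apply Lemma 5. ∎

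## V. Achievability

### A. Moving a nearly common signal

**Lemma 7.** *Let $U_i=u^TY_i$ for a fixed vector $u$. Let $\sum_it_i=0$, $\ell>0$ and $\eta=\sum_{i\ge2}\mathbb E|U_i-U_1|/\ell$. There is a function $Q$ with $|Q(x)-x|\le\ell$ such that, for every $\delta>0$,*
$$R_c(\delta)\le\Lambda(\delta)+F(V)+2\mu_1(L-1)\varphi(\eta).$$
*Here $V_i=\tilde S_i+W_i$, $\tilde S_i=S_i-t_iQ(U_i)$, and the $W_i\sim\mathcal N(0,\theta_i\delta)$ are independent.*

*Proof.* For $\xi\in[0,1)$ let $J_i=\lfloor U_i/\ell+\xi\rfloor$. The average of $|\lfloor x+\xi\rfloor-\lfloor y+\xi\rfloor|$ over $\xi$ is $|x-y|$. So we may fix $\xi$ with $\sum_{i\ge2}\mathbb E|J_i-J_1|\le\eta$. Put $Q(x)=\ell\lfloor x/\ell+\xi\rfloor$. Since $\sum_it_i=0$,
$$T=\sum_i\tilde S_i+\ell\sum_{i\ge2}t_i(J_i-J_1).\tag{10}$$

Apply Lemma 1 to the $V_i$. It reproduces the first sum in (10) with error $\sum_i\theta_i\delta=\delta$, at the rates
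$$h(V_i|V_{>i})-h(W_i)\le\frac12\log\frac{\mathrm{lmmse}(V_i|V_{>i})}{\theta_i\delta}.$$
Their weighted sum is at most $\Lambda(\delta)+F(V)$.

For each $i\ge2$, agents $1$ and $i$ also use Lemma 2 to convey $J_i-J_1$. By (5), this costs each of them at most $\varphi(\eta)$, and it adds a vanishing error. ∎

### B. Proof of Theorem 1(c)

Some $P_1^{-1}P_i$ is not a multiple of the identity, so not every vector is one of its eigenvectors. Hence there is a unit vector $v$ for which $P_1v,\dots,P_Lv$ are not all parallel. Choose $c$ orthogonal to $\sum_iP_iv$ but not to every $P_iv$. Then the numbers $\beta_i=b_i^Tv$ sum to zero and are not all zero.

Let $K=I+\kappa^2vv^T$. Apply Lemma 7 with $u=v$, $t_i=\beta_i$ and $\ell=1$. The number $\eta$ does not depend on $\kappa$, and
$$\tilde S_i=(b_i-\beta_iv)^TY_i+\beta_i\big(U_i-Q(U_i)\big).$$
Since $b_i-\beta_iv$ is orthogonal to $v$, the second moment of $\tilde S_i$ is bounded in $\kappa$. Hence $\limsup_{\delta\to0}[R_c(\delta)-\Lambda(\delta)]$ is bounded above, uniformly in $\kappa$.

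On the other hand,
$$\mathrm{cov}(S_{\le k}|Y_{>k})\succeq\mathrm{diag}(b_i^T\Sigma_ib_i)_{i\le k},\qquad \mathrm{cov}(S)\succeq\mathrm{diag}(b_i^T\Sigma_ib_i)+\kappa^2\beta\beta^T .$$
By (9), $\Omega\to\infty$ as $\kappa\to\infty$. Lemma 6 gives $\Delta=\infty$. ∎

### C. Proof that $\Delta>0$ in Theorem 1(b)

A linear change of coordinates preserves both classes of constraints, so assume $\Sigma_i=\sigma_i^2I$. Use the family (2). If $m>2$, pad $K$ with an identity block and $c$ with zeros. Then
$$S_i=p_i(Z+N_i'+\alpha U_i),\qquad U_i=U+N_i''/\kappa .$$

*The new code.* Fix $\tau$ with $\sum_ip_i\tau_i=p\alpha$. Apply Lemma 7 with $t_i=p_i(\alpha-\tau_i)$ and $\ell=\kappa^{-1/2}$. Then $\eta=O(\kappa^{-1/2})$, and $\tilde S_i\to S_i^\tau$ in $L^2$ as $\kappa\to\infty$. Optimizing over $\tau$,
$$\limsup_{\kappa\to\infty,\ \delta\to0}[R_c(\delta)-\Lambda(\delta)]\le f^*,\tag{11}$$
where the limit is joint.

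*The Gaussian scheme.* Let $\boldsymbol\alpha=(\alpha,\dots,\alpha)$. As $\kappa\to\infty$, we have $F(S)\to f(\boldsymbol\alpha)$ and
$$1+\gamma_k\to\frac{|\mathrm{cov}(S^{\boldsymbol\alpha}_{\le k}|S^{\boldsymbol\alpha}_{>k})|}{|\mathrm{cov}(S^{\mathbf 0}_{\le k}|S^{\mathbf 0}_{>k})|}.\tag{12}$$
This limit is continuous in $\alpha$ and equals $1$ at $\alpha=0$. Fix $\alpha>0$ so small that the condition in (8) holds for all large $\kappa$. Then $\Omega\to f(\boldsymbol\alpha)$.

*Comparison.* For a set $\mathcal S$ of agents, write $p_{\mathcal S}=\sum_{\mathcal S}p_i$. Sylvester's determinant identity gives
$$|\mathrm{cov}(S^\tau_{\mathcal S})|=\Big[(1+zp_{\mathcal S})\Big(1+\sum_{\mathcal S}p_i\tau_i^2\Big)-z\Big(\sum_{\mathcal S}p_i\tau_i\Big)^2\Big]\prod_{\mathcal S}p_i .\tag{13}$$
At $\tau=\boldsymbol\alpha$ the bracket equals $1+(z+\alpha^2)p_{\mathcal S}$, and its derivative in $\tau_i$ is $2\alpha p_i$ for $i\in\mathcal S$.

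Move along $\tau_1=\alpha-t/p_1$, $\tau_L=\alpha+t/p_L$, keeping the other coordinates fixed. This preserves $\sum_ip_i\tau_i$, and
$$\frac{df}{dt}\Big|_{t=0}=-\alpha\sum_{k<L}\frac{\nu_k}{1+(z+\alpha^2)p_{>k}}<0,$$
because $\mu_1>\mu_L$. Thus $f^*<f(\boldsymbol\alpha)$. By (11), Lemma 6 applies with some $g>0$ when $\kappa$ is large. ∎

### D. An example, and the proof of Corollary 1

Take $L=2$, $\sigma_1=\sigma_2=z=1$ and $\alpha=2$. By (13),
$$f(2-t,2+t)=\frac{\mu_1}2\log(11+6t^2)-\frac{\mu_1-\mu_2}2\log\big(2+(2+t)^2\big).$$
By (12), $\gamma_1\to2/9$. For $\mu=(5,1)$ the condition in (8) holds. The choice $t=1/2$ then shows that $\Delta>0.31$ nats for these two identical agents.

Now let $\mu=(1,\epsilon)$ with $\epsilon$ small. The choice $t=2/3$ gives
$$f^*\le\tfrac12\log\tfrac32+O(\epsilon).$$
With $\gamma_1=2/9$, the function minimized in (6) is convex and is stationary at $s=11\epsilon/2$. Hence
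$$\lim_{\kappa\to\infty}\Omega=\tfrac12\log\tfrac32+\tfrac\epsilon2\log\tfrac1\epsilon+O(\epsilon).$$
For small $\epsilon$ the difference exceeds $\epsilon g$. By (11) and Lemma 6, some weighted trace constraint admits an achievable pair with $R_1+\epsilon(R_2+g)<R^{BT}(\mathcal D)$. The substitution $X\mapsto A^{1/2}X$ completes the proof. ∎

## VI. Converse

### A. Proof of Theorem 1(a)

Assume $P_i=p_iI$. From an arbitrary code we construct a single Gaussian test channel with $C\preceq E$ and the required rate. This suffices for every constraint: a bound on $\Phi$ confines each $B_i$ to a compact subset of $\{0\preceq B\prec P_i\}$, so the slack in the definition of achievability disappears along a subsequence.

The messages are conditionally independent given $X^n$. Therefore, for each $k$,
$$R_1+\dots+R_k\ge\frac1nH(M_{\le k}|M_{>k})=\frac1nI(X^n;M_{\le k}|M_{>k})+\sum_{i\le k}r_i.\tag{14}$$

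Let $H=E^{-1}-K^{-1}$ and $\hat B=\sum_i\hat B_i$, so that $0\preceq H\preceq\hat B$ by Lemma 4. Let $\Theta=H^{1/2}\hat B^{-1/2}$, with the inverse taken on the range of $\hat B$. Then $\Theta^T\Theta\preceq I$ and $\Theta\hat B\Theta^T=H$. Put
$$B_i'=\Theta\hat B_i\Theta^T,\qquad\text{so that}\qquad\sum_iB_i'=H .$$
The eigenvalues of $B_i'$ are those of $\hat B_i^{1/2}\Theta^T\Theta\hat B_i^{1/2}\preceq\hat B_i$. Because $P_i$ is a multiple of the identity, it follows that $B_i'\prec P_i$ and
$$\frac12\log\frac{|P_i|}{|P_i-B_i'|}\le r_i.\tag{15}$$

The test channel $(B_i')$ has $C=E$. Also, $\frac1nI(X^n;M_1,\dots,M_L)\ge\frac12\log(|K|/|E|)$. For equal weights, (1), (15) and the case $k=L$ of (14) give $\Phi\le\sum_i\mu_iR_i$. ∎

### B. The upper bound in Theorem 1(b)

We add to $B_i'$ a coarse description that costs little and lets the cheap agents help the expensive ones. Define $\psi(x)=(E+2x^{-1}I)^{-1}$ for $x>0$, with $\psi(0)=0$, and put
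$$A_i=\psi(p_{\ge i})-\psi(p_{>i}).$$
For $e>0$, the function $x\mapsto x/(ex+2)$ is increasing with slope at most $1/2$. Hence
$$0\preceq A_i\preceq\tfrac12P_i,\qquad A_{>k}=\psi(p_{>k})\preceq E^{-1}\quad(0\le k\le L).$$
Let $\Pi_i=(I-B_i'/p_i)^{1/2}$, and use the test channel
$$B_i=B_i'+\Pi_iA_i\Pi_i .$$
Since $B_i\succeq B_i'$, it has $C\preceq E$. Since $P_i-B_i=\Pi_i(P_i-A_i)\Pi_i\succ0$, (15) gives
$$\frac12\log\frac{|P_i|}{|P_i-B_i|}\le r_i+\frac m2\log2.\tag{16}$$

We have $(I-\Pi_i)^2\preceq B_i'/p_i$, so $(I-\Pi_i)A_i(I-\Pi_i)\preceq B_i'/2$. The inequality $(G\pm G')(G\pm G')^T\preceq2GG^T+2G'G'^T$ then gives
$$\Pi_iA_i\Pi_i\preceq2A_i+B_i',\qquad A_i\preceq2\Pi_iA_i\Pi_i+B_i' .$$
Thus $A_i/2\preceq B_i\preceq2A_i+2B_i'$. Summing over agents,
$$K^{-1}+\sum_iB_i\preceq4E^{-1},\qquad B_{>k}\succeq\tfrac14(E+p_{>k}^{-1}I)^{-1}.\tag{17}$$
For $k=L$, the last matrix is read as zero.

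Let $K_k=\mathrm{cov}(X|Y_{>k})=(K^{-1}+p_{>k}I)^{-1}$. We claim that
$$(E+K_k)^{-1}\preceq2K^{-1}+3(E+p_{>k}^{-1}I)^{-1}.\tag{18}$$
For $k=L$ this is clear. For $k<L$, fix $x$, and in (4) for $(K_k,E)$ insert the vector $y$ that is optimal for $(p_{>k}^{-1}I,E)$. Then (18) follows from
$$y^TK^{-1}y\le2x^TK^{-1}x+2(x-y)^TE^{-1}(x-y),$$
which holds because $K^{-1}\preceq E^{-1}$.

By (17) and (18), $K^{-1}+B_{>k}\succeq\frac1{12}(E+K_k)^{-1}$, and so
$$\frac12\log\frac{|K^{-1}+\sum_iB_i|}{|K^{-1}+B_{>k}|}\le\frac12\log\frac{|E+K_k|}{|E|}+\frac m2\log48.\tag{19}$$

Let $E_k$ be the error matrix of $X$ given $(M_{\le k},Y_{>k}^n)$. It satisfies $E_k\preceq E$ and $E_k\preceq K_k$, so $E_k^{-1}\succeq\frac12(E^{-1}+K_k^{-1})$. The Markov chain $M_{\le k}-X^n-Y^n_{>k}-M_{>k}$ gives
$$\frac1nI(X^n;M_{\le k}|M_{>k})\ge\frac1nI(X^n;M_{\le k}|Y^n_{>k})\ge\frac12\log\frac{|K_k|}{|E_k|}\ge\frac12\log\frac{|E+K_k|}{|E|}-\frac m2\log2.\tag{20}$$
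Multiply (14) by $\nu_k$, sum over $k$, and compare with (1) using (16), (19) and (20). The result is
$$\Phi\le\sum_i\mu_iR_i+\frac m2(\mu_1\log96+\bar\mu\log2).$$
This completes the proof of Theorem 1. ∎

### C. An extremal inequality

In the rest of this section $L=2$ and the model is (2). Put
$$O=(Z,U),\qquad Y^\circ=Z+N_2',\qquad T_0=p_1(Z+N_1')+p_2Y^\circ+p\alpha U .$$

**Theorem 3.** *There is $\tau_2\in\mathbb R$ such that, with $S^\circ=Y^\circ+\tau_2U$, every finite-valued function $M$ of $(Y^{\circ n},U^n)$ satisfies*
$$\mu_1h(T_0^n|M)+\mu_2I(O^n;M)\ge n\,[\mu_1h(T_0|S^\circ)+\mu_2I(O;S^\circ)].$$

*Proof.* Let $v_Y=z+\sigma_2^2$, $\rho=z/v_Y$, $\bar p=p_1\rho+p_2$ and $\alpha'=p\alpha/\bar p$. Regression on $Y^\circ$ gives
$$Z/\rho=Y^\circ+n_Z,\qquad T':=T_0/\bar p=Y^\circ+\alpha'U+n_T .$$
The noises are Gaussian and independent of $(Y^\circ,U)$, with variances
$$v_Z=\frac{\sigma_2^2}\rho,\qquad v_T=\frac{\sigma_2^2}{\rho+\sigma_1^2/\sigma_2^2}<v_Z .$$
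Let $O'=(U,Y^\circ+n_Z)$. It suffices to show that $\mu_1h(T'^n|M)-\mu_2h(O'^n|M)$ is at least its value at $M=S^{\circ n}$. The two terms involve the two channels separately, so we may couple their noises freely.

*Enhancement.* Let $\lambda=\mu_1/\mu_2\ge1$. By the intermediate value theorem there is $s\in(0,v_T]$ such that
$$s+(\lambda-1)\Big(s+\frac{s^2\tau_2^2}{v_Y(v_Y+\tau_2^2)}\Big)=v_T,\qquad\tau_2=\frac{\alpha'}{1+s/v_Y}.\tag{21}$$
Take independent noises $n_1\sim\mathcal N(0,s)$ and $n_2\sim\mathcal N(0,v_Z-s)$, and set
$$\tilde O=(U,Y^\circ+n_1),\qquad O'=\tilde O+(0,n_2),\qquad\Xi=\mathrm{cov}(\tilde O|S^\circ)\succ0 .$$
Let $\tilde T=\tilde O+W$, with an independent $W\sim\mathcal N(0,(\lambda-1)\Xi)$. Let $w=(\alpha',1)^T$. We need two properties of $\tilde T$.

First, we have
$$w^T\tilde O=S^\circ+(\tau_2s/v_Y)U+n_1,\qquad \mathrm{var}(U|S^\circ)=\frac{v_Y}{v_Y+\tau_2^2}.$$
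So (21) says that $s+(\lambda-1)w^T\Xi w=v_T$. We may therefore take $T'=w^T\tilde T$.

Second, $\mathbb E[\tilde O|S^\circ]=eS^\circ$ with $e=(\tau_2,v_Y)^T/(v_Y+\tau_2^2)$, and the same two formulas give $\Xi w=se$. Given $S^\circ$, the vector $\tilde T$ is Gaussian with mean $eS^\circ$ and covariance $\lambda\Xi$. Hence $e^T\Xi^{-1}\tilde T=T'/s$ is a sufficient statistic, and $S^\circ-T'-\tilde T$ is a Markov chain.

*Three inequalities.* Let $\tilde T_1$ be the first coordinate of $\tilde T$. The map $\tilde T\mapsto(\tilde T_1,T')$ has determinant one, so
$$h(T'^n|M)\ge h(\tilde T^n|M)-nh(\tilde T_1|T').\tag{22}$$
Lemma 3 with $w_1=1/\lambda$ gives
$$h(\tilde T^n|M)\ge\lambda^{-1}h(\tilde O^n|M)+nc_0,\tag{23}$$
where $c_0$ does not depend on $M$. If $\lambda=1$, this is an identity with $c_0=0$. Finally, $n_2^n$ is independent of $(Y^{\circ n},U^n,M)$, so
$$h(O'^n|M)-h(\tilde O^n|M)=I(n_2^n;O'^n|M)\le I(n_2^n;O'^n|Y^{\circ n},U^n)=\frac n2\log\frac{v_Z}s.\tag{24}$$

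All three are equalities at $M=S^{\circ n}$. For (22) this follows from the Markov chain. For (23) it follows because $\mathrm{cov}(W)=(\lambda-1)\Xi$. For (24) it follows because $(O',S^\circ)$ determines $(Y^\circ,U)$. Chaining the three inequalities proves the theorem. ∎

### D. Rate region: proof of Theorem 2

In view of (11), only (3) remains. Take a code that estimates $T$ with error at most $\delta$. We have $T=T_0+(\alpha/\kappa)\sum_ip_iN_i''$. Fix a value of $(N_1''^n,N_2''^n)$ for which the conditional error is at most $\delta$. This yields a code with the same rates in which $M_i$ is a function of $(Z^n+N_i'^n,U^n)$ and $T_0$ is estimated with error at most $\delta$.

Below, random variables denote blocks of length $n$, and entropies are divided by $n$. Write $M=(M_1,M_2)$ and, for this new code, $r_i=H(M_i|O)$. As in (14),
$$R_1\ge I(O;M_1|M_2)+r_1,\qquad R_2\ge I(O;M_2)+r_2 .$$
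Put $h_0=h(T_0|M,O)$. Expanding $I(O;M_1,T_0|M_2)$ in two ways gives
$$\begin{aligned}I(O;M_1|M_2)&\ge I(O;T_0|M_2)-I(O;T_0|M)\\&=h(T_0|M_2)-h(T_0|M_2,O)-h(T_0|M)+h_0.\end{aligned}\tag{25}$$

Given $(M,O)$, the block $T_0$ is a constant plus $p_1N_1'+p_2N_2'$. The two summands are conditionally independent, and
$$h(p_iN_i'|M_i,O)=\tfrac12\log(2\pi ep_i)-r_i .$$
Lemma 3 with weights $\theta_i$ gives
$$\sum_i\mu_ir_i\ge\sum_i\frac{\mu_i}2\log\frac{2\pi ep_i}{\theta_i}-\bar\mu h_0.\tag{26}$$

By the same independence, the estimation errors of the two summands add up to at most $\delta$. In particular, $p_2N_2'$ can be estimated from $(M_2,O)$ with error at most $\delta$. Also, $p_1N_1'$ has variance $p_1$ and is independent of $(N_2',M_2,O)$. Hence
$$h(T_0|M_2,O)\le\tfrac12\log2\pi e(p_1+\delta),\qquad h_0\le h(T_0|M)\le\tfrac12\log2\pi e\delta.\tag{27}$$
When (25) and (26) are combined, $h_0$ has the coefficient $-\mu_2$. So (27) yields
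$$\mu_1R_1+\mu_2R_2\ge\mu_1h(T_0|M_2)+\mu_2I(O;M_2)+\Lambda(\delta)+\sum_i\frac{\mu_i}2\log p_i-\frac{\mu_1}2\log2\pi e(p_1+\delta).\tag{28}$$

Take $\tau_2$ from Theorem 3 and define $\tau_1$ by $p_1\tau_1+p_2\tau_2=p\alpha$. Then $S_2^\tau=p_2S^\circ$ and $T_0=S_1^\tau+S_2^\tau$. By Theorem 3, the first two terms on the right of (28) sum to at least
$$\frac{\mu_1}2\log\big(2\pi e\,\mathrm{var}(S_1^\tau|S_2^\tau)\big)+\frac{\mu_2}2\log\frac{\mathrm{var}(S_2^\tau)}{p_2}=f(\tau)+\frac{\mu_1}2\log2\pi e-\frac{\mu_2}2\log p_2 .$$
Substituting into (28) gives
$$\mu_1R_1+\mu_2R_2\ge\Lambda(\delta)+f(\tau)-\frac{\mu_1}2\log(1+\sigma_1^2\delta).$$
Since $f(\tau)\ge f^*$ and the bound is continuous in $\delta$, (3) follows. Together with (11), this also shows that the $\tau$ given by (21) attains $f^*$. ∎

## VII. Conclusion

The sum rate of proportional agents is the only case in which the scalar Gaussian CEO theorem extends to all vector sources and all distortion constraints. Proportional agents with unequal weights suffer a positive but bounded worst-case loss, and all other agents suffer an unbounded one. For the two-agent family (2), transferring a quantized common signal is asymptotically optimal.

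Theorem 1 concerns the worst case over sources and constraints, so it does not decide optimality for each individual instance. Theorem 2 is asymptotic. We have not determined the region of (2) at finite $\kappa$, or its limit for three or more agents.

## Appendix: Proof of Lemma 2

Let $W=J-J'$ and fix $\epsilon>0$. By the law of large numbers there are a constant $c_1\geq 1$ and sets $\mathcal T_n\subset\mathbb Z^n$ such that
$$\Pr(W^n\in\mathcal T_n)\to1,\qquad|\mathcal T_n|\le e^{n(H(W)+\epsilon)},\qquad\|w\|^2\le c_1n\quad(w\in\mathcal T_n).$$
Choose a prime $q>2\sqrt{c_1n}$ with $q=O(\sqrt n)$. Distinct elements of $\mathcal T_n$ are then distinct modulo $q$.

Let $A$ be a uniformly random $k\times n$ matrix over $\mathbb F_q$, where $k=\lceil n(H(W)+2\epsilon)/\log q\rceil$. The agents send $AJ^n$ and $AJ'^n$ modulo $q$, each at rate $H(W)+2\epsilon+o(1)$. The decoder subtracts the two messages. It outputs the element of $\mathcal T_n$ with the resulting image if that element is unique, and zero otherwise.

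The average error probability is at most $\Pr(W^n\notin\mathcal T_n)+|\mathcal T_n|q^{-k}$, which tends to zero. So it tends to zero for some fixed choice of matrices. The normalized squared error vanishes on success and is at most $2c_1+2\|W^n\|^2/n$ otherwise. The variables $\|W^n\|^2/n$ are uniformly integrable, so the mean square error tends to zero. ∎
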